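# Groupoids are already algebraic: a short proof of Hollander's characterization of algebraic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollander characterized the algebraic presheaves of groupoids on a site as those weakly equivalent to internal groupoids whose domain map is a cover. We give a short proof. Before it is stackified, such a groupoid is algebraic by inspection, so it suffices to transport algebraicity along weak equivalences. This takes one argument about sheaves of sets. We also determine exactly when the atlas can be chosen without stackifying, which corrects a point in the original statement.

## 1. The theorem and earlier proofs

### Definitions

We work in the setting of [H1]. Let $\mathcal C$ be a small category with finite products, pullbacks and a subcanonical pretopology. We identify its objects with the sheaves they represent. A *cover* is a morphism that forms a one-element covering family. Hollander's two hypotheses are:

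- **(L)** *Locality.* A family of maps to $Y$ is covering if its pullback to each member of some covering family of $Y$ is covering.
- **(D)** *Descent for morphisms.* The assignment $Y\mapsto \operatorname{iso}(\mathcal C/Y)$ is a stack.

Weak equivalences are those of the local model structure on presheaves of groupoids, recalled in §2. We write $\widehat M$ for the stackification of $M$. We regard an object $x\in M(X)$ as a map $X\to M$, and write $xa$ for its restriction along $a\colon T\to X$. The homotopy fibre product $A\times^h_M B$ is formed objectwise. Its objects consist of an object of $A$, an object of $B$, and an isomorphism between their images in $M$.

- A map $M\to N$ is *representable* if $Y\times^h_N M$ is weakly equivalent to an object of $\mathcal C$ for every $Y\to N$ with $Y\in\mathcal C$.
- A family $\{X_i\to M\}$ with $X_i\in\mathcal C$ is an *atlas family* if, for every $Y\to M$ with $Y\in\mathcal C$, the family $\{Y\times^h_M X_i\to Y\}$ is weakly equivalent to a covering family. An *atlas* is an atlas family with one member. (Hollander calls both "covers".)
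- $M$ is *algebraic* if it has an atlas and its diagonal $M\to M\times M$ is representable.
- $M$ is *presentable* if a zigzag of weak equivalences joins it to a groupoid object $X_1\rightrightarrows X_0$ in $\mathcal C$ whose domain map is a cover.

We also consider the following condition on the site.

- **(S)** For every covering family $\{U_i\to Y\}$, some cover $U\to Y$ factors through one of the $U_i$.

It holds whenever the covering families are single maps, such as faithfully flat maps of affine schemes.

**Theorem 1.** *Assume* (L) *and* (D), *and let $M$ be a presheaf of groupoids.*

*(a) If $M$ has an atlas, then $M$ is presentable.*

*(b) If $M$ is presentable, then $\widehat M$ is algebraic, and $M$ has a representable diagonal and an atlas family. If moreover $M$ is a stack or* (S) *holds, then $M$ is algebraic.*

*(c) If* (S) *fails, then some presentable presheaf has no atlas.*

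*In particular, $M$ is presentable if and only if $\widehat M$ is algebraic.*

Hollander's theorem [H1, Theorem 4.3] says that algebraic is equivalent to presentable. She identifies algebraicity of $M$ with that of $\widehat M$ [H1, Lemma 3.9], and constructs the atlas on $\widehat M$. Read in that way, her theorem is the last sentence of Theorem 1.

Read literally, it asks for a single map into the unstackified $M$. Theorem 1 proves this version on every site where it is true, namely those satisfying (S).

### Earlier proofs

Hollander's proof uses model-category factorizations, simplicial diagrams over the nerve of a cover, and their geometric realizations.

The simplest earlier proof I know is the classical one for stacks; see [LMB, 3.4.3, 3.8, 4.3.1] and [SP, Tags 04T5, 04TK]. Naumann [N, §3.3] gives a concise version for flat Hopf algebroids, a case also treated by Pribble [P]. Metzler [Me, Proposition 70] gives a topological version, which Joyce [J, Theorem A.23] extends to sites with descent. Higher versions appear in [TV, §1.3.4] and [Pr]. The classical proof has four steps:

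1. Form the quotient stack $Q=[X_0/X_1]$.
2. Identify $X_0\times_Q X_0$ with $X_1$.
3. Use this identification and descent to treat the diagonal of $Q$ and the map $X_0\to Q$.
4. Conversely, given an algebraic stack, construct a map to it from a quotient stack, and prove that this map is an equivalence.

Hollander's statement concerns arbitrary presheaves of groupoids, so deducing it takes a further step:

5. Compare algebraicity for weakly equivalent presheaves.

### What is new

The simplification is to apply step 5 to the groupoid itself, which is visibly algebraic. Steps 1–3 are then no longer needed separately. Step 4 is replaced by sheafifying a presheaf of arrows.

The resulting proof has no simplicial objects and no computation in a quotient stack, and it does not use the universal property of one. Stackification serves only to carry an atlas along a zigzag, and under (S) it is not needed at all. Part (c) and the examples in §4 are also new, as far as I know.

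I claim no new descent theory. Lemma 2 is classical, and is also what drives step 3. Related statements on locality and sheafification of representable maps appear in [TV, Proposition 1.3.3.4] and [GR, Chapter 2].

Hollander asserts step 5 without hypotheses in [H1, Lemma 3.9]. That assertion fails in two ways (§4), and Proposition 3 proves a corrected form. No result of [H1] is used.

## 2. Translation into sheaves of sets

We use three general facts, valid on any site. The first two come from [H2, Theorem 1.4, Corollary 1.5 and §5], and the third from [MM, Chapter III].

**(F1)** A map $w\colon M\to N$ is a weak equivalence if and only if it satisfies the local lifting conditions:

- every object of $N$ is locally isomorphic to an object in the image of $w$;
- for all $m,m'\in M(T)$, the map $\underline{\mathrm{Hom}}(m,m')\to\underline{\mathrm{Hom}}(wm,wm')$ of presheaves on $\mathcal C/T$ is locally bijective.

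**(F2)** Stackification is a functor, with a natural weak equivalence $M\to\widehat M$. A weak equivalence between stacks is an objectwise equivalence.

**(F3)** Sheafification $F\mapsto F^\#$ of presheaves of sets preserves finite limits and inverts locally bijective maps. The map $F\to F^\#$ is locally bijective.

For $y\in M(Y)$ and $x\in M(X)$, the homotopy fibre product is a presheaf of *sets*:
$$
(Y\times^h_M X)(T)=\{(b,a,\varphi)\mid b\colon T\to Y,\ \ a\colon T\to X,\ \ \varphi\colon yb\xrightarrow{\sim}xa\}.
$$
Let $I(y,x)$ be its sheafification, a sheaf over $Y\times X$. Up to isomorphism, it depends only on the isomorphism classes of $y$ and $x$. For maps $b\colon Y'\to Y$ and $a\colon X'\to X$ and a weak equivalence $w$, there are isomorphisms compatible with the projections:
$$
\begin{aligned}
I(y,x)&\cong I(x,y),\\
I(yb,xa)&\cong Y'\times_Y I(y,x)\times_X X',\\
I(wy,wx)&\cong I(y,x).
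\end{aligned}
\tag{1}
$$
The first two hold before sheafification, the first by inverting $\varphi$. The third comes from a map that is locally bijective by (F1). So all three follow from (F3).

The definitions now read as follows.

> **Dictionary.** A family $\{x_i\}$ is an atlas family if and only if $\{I(y,x_i)\to Y\}$ is a covering family in $\mathcal C$ for every $Y$ and $y\in M(Y)$. The diagonal of $M$ is representable if and only if every $I(y,x)$ is representable.

Indeed, by (F1), the functor $M\mapsto(\pi_0M)^\#$ inverts weak equivalences, and $F\to F^\#$ is a weak equivalence. So presheaves of sets, or diagrams of them, are weakly equivalent exactly when their sheafifications are isomorphic. This gives the first statement.

For the second, the homotopy fibre of the diagonal over $(y,z)\colon T\to M\times M$ has objects $(t,\ yt\to m\leftarrow zt)$. Composing the first arrow with the inverse of the second gives an objectwise equivalence to the presheaf of pairs $(t,\ yt\to zt)$. The sheafification $J(y,z)$ of this presheaf is the pullback of $I(y,z)$ along $T\to T\times T$. Conversely, $I(y,x)=J(y\,\mathrm{pr}_1,x\,\mathrm{pr}_2)$ over $Y\times X$. Hence all the $J$ are representable if and only if all the $I$ are.

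## 3. The proof

The hypotheses (L) and (D) enter only through the following lemma.

**Lemma 2.** *Let $F\to Y$ be a map of sheaves with $Y\in\mathcal C$, and let $\{U_i\to Y\}$ be a covering family. If every $F_i=U_i\times_YF$ is representable, then so is $F$. If moreover every $F_i\to U_i$ is a cover, then so is $F\to Y$.*

*Proof.* As pullbacks of one sheaf, the $F_i$ carry a canonical descent datum. It is a descent datum in $\mathcal C$, because the Yoneda embedding is fully faithful and preserves pullbacks. By (D), there are a map $V\to Y$ in $\mathcal C$ and isomorphisms $U_i\times_YV\cong F_i$ over $U_i$ that agree over each $U_i\times_YU_j$.

A lift of a map $T\to Y$ to either sheaf, $V$ or $F$, is the same as a compatible family of lifts over the $T\times_YU_i$. Hence $V\cong F$ over $Y$. The last assertion is (L). ∎

**Proposition 3.** *Let $w\colon M\to N$ be a weak equivalence.*

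*(i) If $x$ is an atlas of $M$, then $wx$ is an atlas of $N$.*

*(ii) $M$ has a representable diagonal if and only if $N$ does.*

*(iii) If $N$ has an atlas, then $M$ has an atlas family. The family can be taken to have one member if $w$ is an objectwise equivalence or* (S) *holds.*

*Proof.* For any $y\in N(Y)$, (F1) gives a covering family $\{u_i\colon U_i\to Y\}$ and objects $m_i\in M(U_i)$ with $yu_i\cong wm_i$. For every object $z$ of $N$, (1) then gives
$$
U_i\times_YI(y,z)\cong I(wm_i,z).
$$
By Lemma 2, we obtain the following principle.

> $(*)$ Fix $z$. To show for all $y$ that $I(y,z)$ is representable, or that $I(y,z)\to Y$ is a cover, it suffices to treat $y$ in the image of $w$.

(i) Apply $(*)$ with $z=wx$, using $I(wm,wx)\cong I(m,x)$.

(ii) We have $I(m,m')\cong I(wm,wm')$, which proves "if". Conversely, suppose that all these sheaves are representable. By $(*)$, so is every $I(y,wm')\cong I(wm',y)$. By $(*)$ again, so is every $I(y',y)$.

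(iii) Let $x\in N(X)$ be an atlas. Choose a covering family $\{u_i\colon U_i\to X\}$ and objects $m_i\in M(U_i)$ with $wm_i\cong xu_i$. For $y\in M(Y)$, the projection $I(y,m_i)\to Y$ factors as
$$
I(y,m_i)\cong I(wy,x)\times_XU_i\longrightarrow I(wy,x)\longrightarrow Y.
$$
The second arrow is a cover, and the first arrows form a covering family by base change. So $\{m_i\}$ is an atlas family.

If $w$ is an objectwise equivalence, we can take $\{u_i\}=\{\mathrm{id}_X\}$. If (S) holds, we can replace $\{u_i\}$ by a single cover factoring through one of its members. ∎

### Proof of Theorem 1(b)

Let $G=(X_1\rightrightarrows X_0)$ be a groupoid object whose domain map is a cover. An object of $G(Y)$ is just a map $Y\to X_0$. For $y\in G(Y)$ and $z\in G(Z)$, the definition gives
$$
I(y,z)=Y\times_{X_0}X_1\times_{X_0}Z,
$$
which is an object of $\mathcal C$. For $z=\mathrm{id}_{X_0}$, its projection to $Y$ is a pullback of the domain map, hence a cover. **So $G$ is algebraic.**

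Now let a zigzag of weak equivalences join $G$ to $M$. If (S) holds, Proposition 3 carries algebraicity along the zigzag to $M$ and then to $\widehat M$, and we are done.

In general, (ii) shows that $M$ and $\widehat M$ have representable diagonals, and (i) gives an atlas of $\widehat G$. By (F2), stackifying the zigzag joins $\widehat G$ to $\widehat M$ by objectwise equivalences. Hence $\widehat M$ has an atlas, by (i) and (iii). Finally, apply (iii) to $M\to\widehat M$, which is an objectwise equivalence if $M$ is a stack. ∎

### Proof of Theorem 1(a)

Let $x\in M(X)$ be an atlas, and let
$$
H=(X\times^h_MX\rightrightarrows X).
$$
Explicitly, the objects of $H(T)$ are the maps $T\to X$, and an arrow $b\to a$ is an arrow $xb\to xa$ in $M(T)$.

The map $H\to M$, $a\mapsto xa$, is objectwise fully faithful by construction. For $y\in M(Y)$, both maps in
$$
Y\times^h_MX\longrightarrow I(y,x)\longrightarrow Y
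$$
are locally surjective, so $y$ is locally isomorphic to objects $xa$. Thus $H\to M$ is a weak equivalence.

Sheafification preserves finite limits, so it turns $H$ into a groupoid of sheaves
$$
G=(I(x,x)\rightrightarrows X).
$$
The map $H\to G$ is the identity on objects and locally bijective on arrows, so it too is a weak equivalence. Since $x$ is an atlas, $I(x,x)$ lies in $\mathcal C$ and the domain map $I(x,x)\to X$ is a cover. The zigzag $M\leftarrow H\to G$ shows that $M$ is presentable. ∎

This completes the proof of Hollander's theorem.

## 4. Sharpness

### Proof of Theorem 1(c)

Suppose that every presentable presheaf has an atlas. Let $M\subseteq Y$ be the sieve generated by a covering family $\{U_i\to Y\}$. The inclusion is a weak equivalence, so $M$ is presented by the trivial groupoid $Y\rightrightarrows Y$.

Let $X\to M$ be an atlas. By Proposition 3(i), the composite $x\colon X\to Y$ is an atlas of $Y$. Hence $X=I(\mathrm{id}_Y,x)\to Y$ is a cover. It belongs to the sieve $M$, so it factors through some $U_i$. Thus (S) holds. ∎

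**Example 4: (S) can fail.** Let $\mathcal C$ be the poset of subsets of $\{1,2\}$, where a family covers its union. This site is subcanonical and satisfies (L). It satisfies (D) because subsets glue. Its only covers are identities, so (S) fails for the family $\{\{1\},\{2\}\}$. The sieve of proper subsets of $\{1,2\}$ is presentable and has no atlas.

**Example 5: (D) cannot be dropped.** Let $\Gamma=\mathbb Z/4$, and let $\mathcal C$ be a skeleton of the category of finite $\Gamma$-sets with no orbit of size two. It has finite limits. Take single surjections as the covering families. This site is subcanonical and satisfies (L) and (S).

Let $A=\mathbb Z/2$ with trivial action. Define $N(T)$ to be the groupoid of functors from the action groupoid of $T$ to the one-object groupoid of $A$. The full subpresheaf on the trivial functor $0$ is the groupoid object $G=(A\rightrightarrows *)$, whose domain map is a cover. Every object of $N(T)$ becomes isomorphic to $0$ on the free $\Gamma$-set $\Gamma\times T$. So $G\to N$ is a weak equivalence.

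Reduction modulo two is an object $\chi\in N(*)$, and
$$
I(0,\chi)(T)=\{f\colon T\to A\mid f(\gamma t)=f(t)+\chi(\gamma)\text{ for all }\gamma,t\}.
$$
This sheaf has two sections over $\Gamma$ and none over $*$. A representing object would have two elements and no fixed point, and $\mathcal C$ has no such object. Thus $G$ is algebraic and $N$ is presentable, but the diagonal of $N$ is not representable. So the one appeal to descent in the proof cannot be removed.

## References

- **[GR]** D. Gaitsgory and N. Rozenblyum, *A Study in Derived Algebraic Geometry, Vol. I*, American Mathematical Society, 2017.
- **[H1]** S. Hollander, *Characterizing algebraic stacks*, Proc. Amer. Math. Soc. 136 (2008); arXiv:0708.2705.
- **[H2]** S. Hollander, *A homotopy theory for stacks*, Israel J. Math. 163 (2008); arXiv:math/0110247.
- **[J]** D. Joyce, *Algebraic geometry over $C^\infty$-rings*, Mem. Amer. Math. Soc. 260 (2019); arXiv:1001.0023.
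- **[LMB]** G. Laumon and L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- **[Me]** D. Metzler, *Topological and smooth stacks*, arXiv:math/0306176.
- **[MM]** S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
- **[N]** N. Naumann, *The stack of formal groups in stable homotopy theory*, Adv. Math. 215 (2007); arXiv:math/0503308.
- **[P]** E. Pribble, Ph.D. thesis, Northwestern University, 2004.
- **[Pr]** J. P. Pridham, *Presenting higher stacks as simplicial schemes*, Adv. Math. 238 (2013); arXiv:0905.4044.
- **[SP]** The Stacks Project Authors, *The Stacks Project*.
- **[TV]** B. Toën and G. Vezzosi, *Homotopical algebraic geometry II: geometric stacks and applications*, Mem. Amer. Math. Soc. 193 (2008).
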